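\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\avg}[1]{\langle #1\rangle_Q}

\title[Bernstein numbers of Sobolev-Lorentz embeddings]{Bernstein numbers of non-compact Sobolev-Lorentz embeddings by counting cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chuah-Lang-Yao estimate for the Bernstein numbers of
\[W_0^mL^{p,q}(\Omega)\to L^{\frac{dp}{d-mp},r}(\Omega),\qquad 0<q<r\le\infty,\]
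on an arbitrary open set $\Omega\subseteq\R^d$, including the case $p=q=1$. The proof combines Poincar\'e's inequality on dyadic cubes with the Borsuk-Ulam theorem. It uses no Besov spaces, wavelets, interpolation theory or Fourier analysis. It also gives the optimal decay exponent, which is $\min(\frac md,\frac1q-\frac1r)$.
\end{abstract}

\maketitle

\section{Introduction and Main result}

Consider the Sobolev-Lorentz embedding
\begin{equation*}
    I:W_0^mL^{p,q}(\Omega)\hookrightarrow L^{p^*,r}(\Omega),\qquad p^*=\frac{dp}{d-mp},\quad q\le r,
\end{equation*}
where $\Omega\subseteq\R^d$ is a nonempty open set. Because functions can concentrate at a point, $I$ is never compact. One can still ask whether it is {\bf finitely strictly singular}, that is, whether its {\bf Bernstein numbers} $b_n(I)$ tend to zero, and if so how fast.

Bourgain and Gromov \cite{BG} proved such decay for $W^{1,1}\to L^{\frac d{d-1}}$ on a cube. On bounded sets, Lang and Mihula \cite{LM} found the order of $b_n(I)$ for $q=p$, $r=p^*$, and showed that there is no decay for $q=r=p$. Their upper bound rests on entropy estimates from the local theory of Banach spaces.

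The general case $q<r$ is due to Chuah, Lang and Yao \cite[Theorem~1]{CLY}, whose result is \eqref{Eqn::CLY} below. Their proof, which is also presented in the survey \cite{EL}, factors $I$ through two Besov spaces by real interpolation. It then passes to sequence spaces by the wavelet isomorphism theorem and applies a lemma from \cite{Pl}. For $p=1$ it needs in addition Spector's $L^1$ estimate for Riesz potentials \cite{Sp} and the H\"ormander-Mikhlin theorem.

This note gives a direct proof which needs none of these tools, and which yields a stronger estimate.

\begin{thm}\label{Thm::Main}
    Let $m\ge1$ be an integer, $1\le p<\frac dm$ and $0<q<r\le\infty$, with $q=1$ if $p=1$. Let $\Omega\subseteq\R^d$ be any open set. Suppose that $0<s\le\min(\frac md,\frac1q-\frac1r)$, with $s<\frac md$ if $p=1$. Then
    \begin{equation}\label{Eqn::Main}
        b_n(I)\le Cn^{-s},\qquad n\ge1,
    \end{equation}
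    where $C$ depends only on $d,m,p,q,r,s$. Consequently $I$ is finitely strictly singular, and for each $\eps>0$,
    \begin{equation}\label{Eqn::CLY}
        b_n(I)\le C_\eps n^{-\min(\frac1{p+\eps},\frac1q)(1-\max(\frac qr,\frac p{p^*}+\eps))}.
    \end{equation}
\end{thm}

Together with the lower bound in Proposition~\ref{Prop::Sharp}, this gives
\begin{equation*}
    b_n(I)\approx n^{-\min(\frac md,\frac1q-\frac1r)}\qquad\text{whenever }p>1\text{ or }r<p^*.
\end{equation*}
In \cite{CLY} the exact order was obtained for $p<q<r<p^*$. When $p=1$ and $r\ge p^*$, our upper and lower bounds differ by a factor $n^\eps$, and \eqref{Eqn::Main} is equivalent to \eqref{Eqn::CLY}.

The idea is as follows. Expand $f$ into piecewise polynomials, one for each dyadic cube. Poincar\'e's inequality implies that only a few cubes carry a large term. The Borsuk-Ulam theorem then provides, in any $n$-dimensional subspace, a nonzero function with no large term at all. For this function the estimate follows by summing a geometric series.

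The ingredients have well-known origins. Adaptive approximation on dyadic cubes goes back to Birman and Solomyak \cite{BiSo}. The link between Bernstein numbers and nonlinear approximation through Borsuk's theorem is in DeVore, Howard and Micchelli \cite{DHM}; see \cite{Ng} for compact Besov embeddings. Our function $Gf$ is a dyadic version of the maximal functions in \cite{DS}. For $p=1$ we estimate it by Maz'ya's truncation method \cite{Maz}, balancing an $L^1$ bound against an $L^\infty$ bound on each level, in the spirit of \cite{Sp}. Lemma~\ref{Lem::Borsuk} is a variant of Ky Fan's covering theorem \cite{Fan}, proved by the usual moment curve argument.

\section{Definitions and Proofs}

Functions are real-valued. The constants implicit in $\lesssim$ and $\approx$ depend only on $d$, $m$ and the exponents involved. The \textit{Bernstein numbers} of a linear map $T:X\to Y$ between quasi-normed spaces are
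\[
    b_n(T):=\sup_{V\subseteq X,\ \dim V=n}\ \inf_{0\ne f\in V}\frac{\|Tf\|_Y}{\|f\|_X}.
\]

For a function $g$ on $\R^d$ let $g^*$ be its decreasing rearrangement, and let
\[g^{**}(t):=\frac1t\int_0^tg^*=\sup_{|E|=t}\frac1t\int_E|g|.\]
Thus $g^*\le g^{**}$, and $g^{**}(t)$ is countably subadditive in $g$. The \textit{Lorentz quasi-norm} is $\|g\|_{u,q}:=\|t^{1/u}g^*(t)\|_{L^q(dt/t)}$. The space $W^mL^{p,q}(\Omega)$ has the quasi-norm $\sum_{|\alpha|\le m}\|\partial^\alpha f\|_{p,q}$, and $W_0^mL^{p,q}(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. Extension by zero identifies $W_0^mL^{p,q}(\Omega)$ isometrically with a subspace of
\[X:=W^mL^{p,q}(\R^d).\]

We need two standard forms of Hardy's inequality. Since $g^*$ is monotone, $\|g\|_{u,q}\approx\|(2^{k/u}g^*(2^k))_{k\in\Z}\|_{\ell^q}$. Moreover, for $0<q\le\infty$,
\begin{alignat}{2}
    \label{Eqn::Hardy1}\big\|\big(2^{k/u}g^{**}(2^k)\big)_{k\in\Z}\big\|_{\ell^q}&\approx\|g\|_{u,q}&\qquad&\text{if }1<u<\infty,\\
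    \label{Eqn::Hardy2}\Big\|\sum_{k\in\Z}\gamma_k2^{-k/u}\1_{E_k}\Big\|_{u,q}&\lesssim\|\gamma\|_{\ell^q}&&\text{if }0<u<\infty,\ \gamma_k\ge0,\ |E_k|\le2^k.
\end{alignat}
Indeed, $g^{**}(2^k)\le\sum_{j<k}2^{j-k}g^*(2^j)$, while the sum $g$ in \eqref{Eqn::Hardy2} satisfies $g^*(2^j)\le\sum_{k\ge j}\gamma_k2^{-k/u}$ because $|\bigcup_{k<j}E_k|\le2^j$. Both estimates follow, since convolution with a geometrically decaying sequence is bounded on every $\ell^q$.

Below $Q$ is always a dyadic cube in $\R^d$, of any size. We write $\avg h$ for the mean of $h$ over $Q$, and $\osc_Qh:=\avg{|h-\avg h|}$. We use the following textbook results.
\begin{enumerate}[(a)]
    \item\label{Item::Poincare} Poincar\'e's inequality: $\osc_Qh\lesssim|Q|^{1/d}\avg{|\nabla h|}$ for $h\in W^{1,1}(Q)$ \cite[(7.45)]{GT}.
    \item\label{Item::Max} The maximal function $Mg:=\sup_Q\avg{|g|}\1_Q$ satisfies $(Mg)^*\lesssim g^{**}$ \cite[Chapter~3, Theorem~3.8]{BeSh}.
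    \item\label{Item::GN} Sobolev's inequality: $\|h\|_{d/(d-1)}\lesssim\|\nabla h\|_1$ for $h\in W^{1,1}(\R^d)$, $d\ge2$ \cite[Theorem~7.10]{GT}.
    \item\label{Item::BU} The Borsuk-Ulam theorem: an odd continuous map from the unit sphere of $\R^n$ to a Euclidean space of dimension less than $n$ has a zero \cite[Theorem~2.1.1]{Mat}.
\end{enumerate}

For $f\in L^1_\loc(\R^d)$ let $P_Qf$ be the polynomial of degree less than $m$ such that $f-P_Qf$ is orthogonal on $Q$ to all such polynomials. Expanding in an orthonormal basis and scaling gives $\|P_Qf\|_{L^\infty(Q)}\lesssim\avg{|f|}$. Set
\[
    D_Qf:=\sum_{Q'}(P_{Q'}f-P_Qf)\1_{Q'},
\]
where $Q'$ runs over the $2^d$ dyadic children of $Q$. The linear map $D_Q$ has rank at most $N:=2^d\binom{d+m-1}{d}$.

Fix the exponents of Theorem~\ref{Thm::Main}. Put $\sigma:=\frac md$ if $p>1$, and $\sigma:=s$ if $p=1$. Define
\[
    \frac1u:=\frac1{p^*}+\sigma,\qquad a_Q(f):=|Q|^{-\sigma}\|D_Qf\|_\infty,\qquad Gf:=\sup_Qa_Q(f)\1_Q.
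\]
In both cases $\sigma\ge s$ and $1<u<\infty$. If $p>1$, then $u=p$.

\begin{lem}\label{Lem::Expansion}
    Every $f\in X$ satisfies
    \begin{enumerate}[(i)]
        \item\label{Item::Pointwise} $|f|\le\sum_Q|Q|^\sigma a_Q(f)\1_Q$ almost everywhere;
        \item\label{Item::G} $\|Gf\|_{u,q}\lesssim\|f\|_X$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Let $x$ be a Lebesgue point of $f$ and let $Q\ni x$. As $|Q|\to0$ we have $|P_Qf(x)-f(x)|\lesssim\avg{|f-f(x)|}\to0$. As $|Q|\to\infty$ we have $|P_Qf(x)|\lesssim f^{**}(|Q|)\to0$. Hence $\sum_{Q\ni x}D_Qf(x)$ telescopes to $f(x)$, which gives \ref{Item::Pointwise}.

    For \ref{Item::G}, fix $Q$ and let $\pi$ be the polynomial of degree less than $m$ with $\avg{\partial^\alpha(f-\pi)}=0$ for all $|\alpha|<m$. Since $D_Q\pi=0$, repeated use of \ref{Item::Poincare} gives
    \begin{equation}\label{Eqn::Poincare}
        \|D_Qf\|_\infty\lesssim\avg{|f-\pi|}\lesssim|Q|^{\frac{m-1}d}\sum_{|\alpha|=m-1}\osc_Q\partial^\alpha f\lesssim|Q|^{\frac md}\avg{|\nabla^mf|}.
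    \end{equation}
    If $p>1$, this says that $Gf\lesssim M|\nabla^mf|$, and \ref{Item::G} follows from \ref{Item::Max} and \eqref{Eqn::Hardy1}.

    Now let $p=q=1$, so that $d\ge2$ and $\delta:=1-\frac1u=\frac md-\sigma\in(0,1)$. Let $v$ run over the volumes of dyadic cubes. By \eqref{Eqn::Poincare},
    \[
        Gf\lesssim\sum_{|\alpha|=m-1}\sum_vv^\delta O_v(\partial^\alpha f),\qquad\text{where}\quad O_vh:=v^{-1/d}\sum_{|Q|=v}(\osc_Qh)\1_Q.
    \]
    By \eqref{Eqn::Hardy1}, $\|\cdot\|_{u,1}$ is equivalent to a countably subadditive norm. So it suffices to prove
    \begin{equation}\label{Eqn::L1}
        \sum_vv^\delta\|O_vh\|_{u,1}\lesssim\|\nabla h\|_1,\qquad h\in W^{1,1}(\R^d).
    \end{equation}
    For $j\in\Z$ let $F_j:=\{|h|>2^j\}$ and $h_j:=\operatorname{sgn}(h)\min((|h|-2^j)_+,2^j)$. Then $h=\sum_jh_j$ in $L^1$, and $\sum_j\|\nabla h_j\|_1=\|\nabla h\|_1$ by the chain rule. From \ref{Item::Poincare} and $|h_j|\le2^j\1_{F_j}$ we get
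    \[
        \|O_vh_j\|_1\lesssim\|\nabla h_j\|_1,\qquad v\|O_vh_j\|_\infty\le2^{j+1}v^{-1/d}\min(v,|F_j|).
    \]
    Inserting $g^{**}(t)\le\min(\|g\|_\infty,\|g\|_1/t)$ in \eqref{Eqn::Hardy1} shows that $\|g\|_{u,1}\lesssim\|g\|_1^{1-\delta}\|g\|_\infty^\delta$. We apply this to $g=O_vh_j$ and sum the geometric series over $v\le|F_j|$ and over $v>|F_j|$:
    \[
        \sum_vv^\delta\|O_vh_j\|_{u,1}\lesssim\|\nabla h_j\|_1^{1-\delta}\big(2^j|F_j|^{1-\frac1d}\big)^\delta\lesssim\|\nabla h_j\|_1^{1-\delta}\|\nabla h_{j-1}\|_1^\delta\le\|\nabla h_j\|_1+\|\nabla h_{j-1}\|_1.
    \]
    The middle step is \ref{Item::GN} for $h_{j-1}$, whose modulus equals $2^{j-1}$ on $F_j$. Since $O_vh\le\sum_jO_vh_j$, summing over $j$ proves \eqref{Eqn::L1}.
\end{proof}

The next lemma lets us pass from few large terms to none.

\begin{lem}\label{Lem::Borsuk}
    Let $S$ be the unit sphere of an $n$-dimensional Euclidean space $V$. For $i\ge1$ let $U_i=-U_i$ be an open subset of $S$, and let $T_i:V\to\R^N$ be a linear map with no zero in $U_i$. If each point of $S$ lies in $U_i$ for fewer than $n/N$ indices $i$, then some point of $S$ lies in no $U_i$.
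\end{lem}

\begin{proof}
    Let $K$ be the largest integer less than $n/N$; we may assume $K\ge1$. Let $\phi_i$ be a positive multiple of $\operatorname{dist}(\cdot,S\setminus U_i)$ (a positive constant if $U_i=S$), so small that $|\phi_i(f)T_if|\le2^{-i}$ on $S$. The map
    \[
        S\ni f\longmapsto\Big(\sum_{i\ge1}i^{-j}\phi_i(f)T_if\Big)_{j=1}^K\in\R^{KN}
    \]
    is odd and continuous, so by \ref{Item::BU} it vanishes at some $f$. At most $K$ of the vectors $\phi_i(f)T_if$ are nonzero. As Vandermonde matrices with distinct nodes are invertible, all of them are zero. Hence $f$ lies in no $U_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Main}]
    Let $V\subseteq X$ have dimension $n$. For \eqref{Eqn::Main} we must find $0\ne f\in V$ with $\|f\|_{p^*,r}\lesssim n^{-s}\|f\|_X$. Fix a basis $e_1,\dots,e_n$ of $V$, declare it orthonormal, and let $S$ be the unit sphere. For $f\in S$ and $k\in\Z$ define
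    \[
        \lambda_k:=(Gf)^{**}(2^k),\qquad \rho:=\big\|(2^{k/u}\lambda_k)_k\big\|_{\ell^q},\qquad w_k:=\Big(\frac{2^{k/u}\lambda_k}\rho\Big)^q,\qquad\tau_k:=\frac{2^{k+1}N}{nw_k}.
    \]
    By Lemma~\ref{Lem::Expansion} and \eqref{Eqn::Hardy1} we have $\lambda_k>0$ and $\rho\lesssim\|f\|_X$. Also $\sum_kw_k=1$, and the set $E_k:=\{Gf>\lambda_k\}$ has measure at most $2^k$.

    The numbers $a_Q$, $\lambda_k$, $\rho$, and hence $\tau_k$, are even continuous functions of $f\in S$. Indeed, $a_Q$ and $\lambda_k$ are seminorms on $V$, and the series for $\rho^q$ converges uniformly on $S$ because $\lambda_k(f)\le\sum_i\lambda_k(e_i)$.

    \medskip\noindent\textit{Step 1: counting.} Call a cube $Q$ \textit{large} for $f$ if, for some $k\in\Z$,
    \begin{equation}\label{Eqn::Large}
        a_Q>\lambda_k\qquad\text{and}\qquad|Q|>\tau_k.
    \end{equation}
    The first condition forces $Q\subseteq E_k$, so at most $2^k/v$ cubes of a given volume $v$ satisfy it. Summing over $v>\tau_k$, we see that fewer than $2^{k+1}/\tau_k=nw_k/N$ cubes satisfy \eqref{Eqn::Large} for a given $k$. Thus each $f\in S$ has fewer than $n/N$ large cubes.

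    The set $U_Q:=\{f\in S:Q\text{ is large for }f\}$ is open and symmetric, and $D_Q$ has no zero in it. By Lemma~\ref{Lem::Borsuk}, some $f\in S$ has no large cube. Fix this $f$.

    \medskip\noindent\textit{Step 2: summing.} To each $Q$ with $a_Q>0$ assign the least $k$ for which $a_Q>\lambda_k$. It exists because $\lambda_k\to0$ as $k\to\infty$, while $a_Q>\lambda_k$ implies $2^k\ge|Q|$. Since $Q$ is not large,
    \[
        a_Q\le\lambda_{k-1}\le2\lambda_k,\qquad Q\subseteq E_k,\qquad|Q|\le\min(2^k,\tau_k).
    \]
    Group the terms in Lemma~\ref{Lem::Expansion}~\ref{Item::Pointwise} by $k$. A point lies in only one cube of each volume, so each group is bounded by a geometric series. Hence, almost everywhere,
    \[
        |f|\lesssim\sum_k\lambda_k\min(2^k,\tau_k)^\sigma\1_{E_k}\le\sum_k\lambda_k2^{k(\sigma-s)}\tau_k^s\1_{E_k}=\Big(\frac{2N}n\Big)^s\rho\sum_kw_k^{\frac1q-s}2^{-k/p^*}\1_{E_k}.
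    \]
    As $\frac1q-s\ge\frac1r$ and $\sum_kw_k=1$, the sequence $(w_k^{1/q-s})_k$ lies in the unit ball of $\ell^r$, also when $r=\infty$. Now \eqref{Eqn::Hardy2} gives $\|f\|_{p^*,r}\lesssim n^{-s}\rho\lesssim n^{-s}\|f\|_X$, which proves \eqref{Eqn::Main}.

    \medskip
    Finally, write the right side of \eqref{Eqn::CLY} as $C_\eps n^{-s_\eps}$. We have $s_\eps\le\frac1q(1-\frac qr)=\frac1q-\frac1r$ and $s_\eps<\frac1p(1-\frac p{p^*})=\frac md$. So there is an admissible $s\ge s_\eps$, and \eqref{Eqn::CLY} follows from \eqref{Eqn::Main}.
\end{proof}

We end by checking that the exponent cannot be improved. This plays no part in the proof above. The bound $n^{1/r-1/q}$ and its construction are from \cite[Proposition~5]{CLY}, and the example with equal balls is classical.

\begin{prop}\label{Prop::Sharp}
    Let $m,p,q,r$ be as in Theorem~\ref{Thm::Main} and let $\Omega$ be open and nonempty. Then $b_n(I)\gtrsim n^{-\min(\frac md,\frac1q-\frac1r)}$.
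\end{prop}

\begin{proof}
    Fix $\psi\in C_c^\infty(B(0,1))$ with $\psi=1$ on $B(0,\frac12)$. Take disjoint balls $B_1,\dots,B_n\subseteq\Omega$ of volume at most $1$, and let $\psi_i$ be $\psi$ translated and dilated to $B_i$. The functions $f=\sum_i\xi_i|B_i|^{-1/p^*}\psi_i$, $\xi\in\R^n$, form an $n$-dimensional space, and
    \[
        \|f\|_X\lesssim\|g\|_{p,q},\qquad\text{where}\quad g:=\sum_i|\xi_i||B_i|^{-1/p}\1_{B_i}.
    \]

    First let the volumes $|B_i|$ be distinct powers of $2$. Since $f^*(2^{-d-1}|B_i|)\ge|\xi_i||B_i|^{-1/p^*}$, we have $\|\xi\|_{\ell^r}\lesssim\|f\|_{p^*,r}$. By \eqref{Eqn::Hardy2} and H\"older's inequality, $\|g\|_{p,q}\lesssim\|\xi\|_{\ell^q}\lesssim n^{\frac1q-\frac1r}\|f\|_{p^*,r}$. Hence $b_n(I)\gtrsim n^{\frac1r-\frac1q}$.

    Next let all the balls have the same volume $v$. Then $g^*(t)\le v^{-m/d}f^*(2^{-d}t)\lesssim v^{-m/d}t^{-1/p^*}\|f\|_{p^*,r}$, and $g^*(t)=0$ for $t\ge nv$. Integration gives $\|g\|_{p,q}\lesssim n^{m/d}\|f\|_{p^*,r}$. Hence $b_n(I)\gtrsim n^{-m/d}$.
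\end{proof}

\end{document}
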